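\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Rapid Decay and 3-manifolds]{Summable centres and sharp Rapid Decay exponents of $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finitely generated $3$-manifold group with no Sol subgroup, the best constant in the Rapid Decay inequality on the ball of radius $r$ is comparable to $r^s$, where $s\in\{0,\frac12,1,\frac32,2\}$, and we determine $s$ for every such group. The proof rests on a combination theorem, for relatively hyperbolic groups and for a class of acylindrical graphs of groups, which preserves every exponent $s\geq\frac32$.
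\end{abstract}

\maketitle

\section{Introduction}
In this paper a {\em $3$-manifold group} is a finitely generated group isomorphic to the fundamental group of a connected $3$-manifold. The manifold may be non-compact, non-orientable or reducible, and it may have any kind of boundary. A {\em Sol group} is a semi-direct product $\mz^2\rtimes_A\mz$ with $A\in SL_2(\mz)$ hyperbolic. We write $\Heis$ for the integer Heisenberg group and $\FM_2$ for the free group of rank two.

Let $G$ be a group with a word length $L$, and let $B(r)$ be the ball of radius $r$. For $f\in\mc G$, let $\|f\|_*$ be the norm of convolution by $f$ on $\ell^2(G)$. The {\em decay function} of $G$ is
$$\rho_G(r)=\sup\{\|f\|_*\ :\ \|f\|_2=1,\ \mathrm{supp}(f)\subseteq B(r)\},\qquad r\geq1.$$
The group has the {\em Rapid Decay property} of Haagerup and Jolissaint \cite{Haagerup,Jolissaint} when $\rho_G$ is bounded by a polynomial. Equivalently, for some $t\geq 0$ there is a constant $C$ such that
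\begin{equation}\tag{$\mathrm{RD}_t$}
\|f\|_*\leq C\,\|(1+L)^tf\|_2\qquad\text{for all }f\in\mc G.
\end{equation}
The infimum $\rd(G)$ of these $t$ is Nica's {\em degree of rapid decay}. It is half the growth degree for groups of polynomial growth \cite{Nica1}, and it is $\frac32$ for non-elementary hyperbolic groups \cite{Nica2}.

Chatterji and Gautero \cite{CG} proved that, among closed irreducible $3$-manifolds, those with Sol-geometry are the only ones whose group fails to have the Rapid Decay property. Their theorem does not specify the polynomial. We find the optimal one, up to a multiplicative constant, for all $3$-manifold groups. We write $\phi\lesssim\psi$ if $\phi(r)\leq C\psi(r)$ for some $C$ and all $r\geq1$, and $\phi\asymp\psi$ if $\phi\lesssim\psi\lesssim\phi$.

\begin{theorem}\label{main}
Let $G$ be a $3$-manifold group. If $G$ contains a Sol group, then $\rho_G$ grows exponentially. Otherwise $\rho_G(r)\asymp r^s$, where
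$$s=\begin{cases}
n/2&\text{if $G$ is virtually $\mz^n$ with $0\leq n\leq2$},\\
2&\text{if $G$ contains $\FM_2\times\mz$ or $\Heis$},\\
3/2&\text{in all the other cases.}
\end{cases}$$
If moreover $G$ is infinite, then $(\mathrm{RD}_t)$ holds if and only if $t>s$.
\end{theorem}

So the decay function of a $3$-manifold group is either exponential or at most quadratic, however many pieces the manifold has and however they are glued. In the closed case the exponent can be read on the JSJ-decomposition.

\begin{corollary}\label{closed}
Let $M$ be a closed, orientable, irreducible $3$-manifold without Sol-geometry, and assume that $G=\pi_1(M)$ is infinite. If $M$ has Nil-geometry, or if one of its JSJ-pieces (possibly $M$ itself) is Seifert fibred over a hyperbolic orbifold, then $\rho_G(r)\asymp r^2$. Otherwise $\rho_G(r)\asymp r^{3/2}$.
\end{corollary}

The main difficulty is to pass from the pieces to the manifold without losing any power of $r$, or even a logarithm. This is done by the next result, which is not specific to dimension three. For a subgroup $H<G$, we denote by $\rho_{H,L}$ the decay function of $H$ for the restriction of the word length $L$ of $G$.

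\begin{proposition}\label{combination}
Let $G$ be a finitely generated group and let $H_1,\dots,H_m$ be subgroups, $m\geq1$. Assume that one of the following holds:
\begin{enumerate}
\item $G$ is hyperbolic relative to $H_1,\dots,H_m$;
\item $G$ is the fundamental group of a linearly acylindrical finite graph of groups (Definition \ref{linacyl}) with vertex-groups $H_1,\dots,H_m$.
\end{enumerate}
If $s\geq\frac32$ and $\rho_{H_i,L}(r)\lesssim r^s$ for every $i$, then $\rho_G(r)\lesssim r^s$.
\end{proposition}

In particular, the degree of rapid decay of a non-elementary relatively hyperbolic group is the maximum of $\frac32$ and of the degrees of its peripheral subgroups (Corollary \ref{degree}). Section \ref{analysis} contains the analytic part of the proof of Proposition \ref{combination}, and Section \ref{geometry} the geometric part. Section \ref{manifolds} goes through the various kinds of $3$-manifolds, the principal step being the following.

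\begin{proposition}\label{graph}
Every graph manifold $M$ has a finite cover whose JSJ graph of groups is linearly acylindrical, and $\rho_{\pi_1(M)}(r)\asymp r^2$.
\end{proposition}

To assemble these results, let us call a finitely generated group $G$ {\em standard} if it satisfies one of the following:
\begin{itemize}
\item[(A)] $G$ contains a Sol group;
\item[(B)] $G$ contains $\FM_2\times\mz$ or $\Heis$, and $\rho_G(r)\lesssim r^2$;
\item[(C)] $G$ contains $\FM_2$ or is virtually $\mz^n$ with $n\leq3$, and $\rho_G(r)\lesssim r^{3/2}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $G$ is standard. By Scott's core theorem \cite{ScottCore}, $G$ is the group of a compact $3$-manifold, which we may take orientable by Lemma \ref{stability}(1). By the prime decomposition and the loop theorem (see \cite[Chapter 1]{AFW}), $G$ is a free product of finitely many infinite cyclic groups and groups of reduced manifolds (Definition \ref{reduced}). A free product is hyperbolic relative to its factors, so by Lemma \ref{stability}(2) it is enough to consider a reduced manifold. Such a manifold is finitely covered by a torus bundle over $\ms^1$, or is Seifert, or is a graph manifold, or has a JSJ-piece which is not Seifert. Its group is standard by Lemma \ref{stability}(3), Lemma \ref{seifert}, Corollary \ref{graphstandard} or Proposition \ref{mixed} respectively.

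A Sol group is amenable of exponential growth. So if $G$ contains one, Lemma \ref{basic} bounds $\rho_G$ between two exponentials. Assume that it does not. Then (B) or (C) holds, and (C) holds if $G$ contains neither $\FM_2\times\mz$ nor $\Heis$. Together with Lemma \ref{basic}(3) for virtually abelian groups, this gives $\rho_G(r)\lesssim r^s$, and hence $(\mathrm{RD}_t)$ for $t>s$ by Lemma \ref{basic}(5).

The lower bound is trivial if $G$ is finite. Otherwise $G$ contains $\FM_2\times\mz$ or $\Heis$ if $s=2$, it contains $\FM_2$ or $\mz^3$ if $s=\frac32$, and it contains $\mz^{2s}$ if $s\leq1$. Lemma \ref{models} then shows that $\rho_G(r)\gtrsim r^s$ and that $(\mathrm{RD}_s)$ fails.
\end{proof}

\begin{remark}
For amenable groups and for hyperbolic groups, Theorem \ref{main} is known \cite{Jolissaint,Nica1,Nica2}, and the Seifert case follows easily. To our knowledge the exponent had not been determined for cusped hyperbolic manifolds, graph manifolds, mixed manifolds or general connected sums. Qualitative Rapid Decay for these is in \cite{CR,DS,BHS,CG}.

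The closest earlier work to Proposition \ref{combination} is that of Dru\c{t}u and Sapir \cite{DS}. From them we take the reduction of arbitrary triangles to triangles in a coset, an idea related to \cite{RRS,Lafforgue} and developed in \cite{Sapir}. Their estimate {\em multiplies} the peripheral bound by $r^{3/2}$, already for functions supported on spheres, whereas we obtain the {\em maximum} of the two. Other estimates appear in \cite{KPT} for amalgamated products, and in \cite{Santos} for operator-valued functions on coarse median groups. The new ingredient here is the weighted inequality of Lemma \ref{weighted}, used together with the summability condition of Definition \ref{centres}. That condition is a localized form of one half of Sisto's distance formula \cite{Sisto}. Linear acylindricity is a quantitative form of Sela's acylindricity, close in spirit to the linear separation of \cite[Section 3]{CG}. We do not use the combination theorem of \cite{CG}.
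\end{remark}

\section{Summable centres and the Rapid Decay property}\label{analysis}
In this section we prove the lower bounds, and then a general upper bound for groups whose triangles have centres in cosets of given subgroups. All length functions have finite balls, and $d(a,b)=L(a^{-1}b)$.

\subsection{The decay function}
The number $\rho_G(r)$ is what \cite{BC} calls the Haagerup content of $B(r)$. Let $\mr^+G$ be the set of non-negative finitely supported functions on $G$, and for $f,g,h\in\mr^+G$ put
$$\Lambda_G(f,g,h)=\sum_{xyz=1}f(x)g(y)h(z).$$
Taking absolute values does not decrease the norm of a convolution. So, by duality, $\rho_G(r)$ is the least constant such that
\begin{equation}\label{trilinear}
\Lambda_G(f,g,h)\leq\rho_G(r)\|f\|_2\|g\|_2\|h\|_2
\end{equation}
whenever $f$ is supported in $B(r)$. The form $\Lambda_G$ is invariant under cyclic permutations, so \eqref{trilinear} holds as soon as {\em one} of the three functions is supported in $B(r)$. The following facts are classical, see \cite{Jolissaint,Nica1}.

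\begin{lemma}\label{basic}
Let $H<G$ be finitely generated groups. There is $C\geq1$ such that:
\begin{enumerate}
\item $\rho_H(r)\leq\rho_G(Cr)$, and $(\mathrm{RD}_t)$ passes from $G$ to $H$. If $H$ is undistorted, then $\rho_{H,L}(r)\leq\rho_H(Cr)$.
\item If $H$ has finite index, then $\rho_G(r)\leq C\rho_H(Cr)$.
\item $\rho_G(r)\leq|B(r)|^{1/2}$, with equality if $G$ is amenable.
\item If $N$ is normal in $G$ and $Q=G/N$ has the quotient word length, then $\rho_G(r)\leq|N\cap B(2r)|^{1/2}\rho_Q(r)$.
\item $(\mathrm{RD}_s)$ implies $\rho_G(r)\lesssim r^s$, which implies $(\mathrm{RD}_t)$ for all $t>s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a function on $H$ has the same operator norm on $\ell^2(H)$ and on $\ell^2(G)$. For (2), split $f$ along the cosets of $H$ and translate each part into $H$. For (3), use $\|f\|_*\leq\|f\|_1$, which is an equality when $f\geq0$ and $G$ is amenable.

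For (4), let $\bar f(q)$ be the $\ell^1$-norm of $f$ on the coset $q$, and let $\bar g(q),\bar h(q)$ be the $\ell^2$-norms of $g,h$ on $q$. The Cauchy--Schwarz inequality on each coset gives $\Lambda_G(f,g,h)\leq\Lambda_Q(\bar f,\bar g,\bar h)$ and $\|\bar f\|_2\leq|N\cap B(2r)|^{1/2}\|f\|_2$.

The first implication of (5) is clear. For the second, let $f_k$ be the restriction of $f$ to $\{2^k\leq1+L<2^{k+1}\}$. Then $\|f_k\|_*$ is at most a constant times $2^{k(s-t)}\|(1+L)^tf\|_2$, and we sum over $k\geq0$.
\end{proof}

The next lemma provides all our lower bounds. For $\FM_2$ and for nilpotent groups it goes back to \cite{Cohen,Nica1,Nica2}.

\begin{lemma}\label{models}
Let $(H,s)$ be one of $(\mz^n,\frac n2)$ with $n\geq1$, $(\Heis,2)$, $(\FM_2,\frac32)$ and $(\FM_2\times\mz,2)$. If a finitely generated group $G$ contains $H$, then $\rho_G(r)\gtrsim r^s$ and $G$ does not satisfy $(\mathrm{RD}_s)$.
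\end{lemma}
\begin{proof}
By Lemma \ref{basic}(1) we may take $G=H$. We will find constants $c,C>0$ and unit vectors $\varphi_i\in\mr^+H$, $i\geq1$, with disjoint supports, such that $\varphi_i$ is supported in $B(Ci)$ and
\begin{equation}\label{lower}
\Big\|\sum_ia_i\varphi_i\Big\|_*\geq c\sum_ii^{s-1/2}a_i
\end{equation}
for every finite non-negative sequence $(a_i)$. This suffices. Taking $a_i=i^{s-1/2}$ for $i\leq r$ gives $\rho_H(Cr)\gtrsim r^s$. Taking $a_i=i^{-s-1/2}$ for $i\leq r$ gives functions $f$ with $\|f\|_*\geq c\log r$ and $\|(1+L)^sf\|_2\lesssim(1+\log r)^{1/2}$.

The groups $\mz^n$ and $\Heis$ are amenable, with $|B(r)|\asymp r^{2s}$. List their elements by increasing length and cut the list into consecutive blocks, the $i$-th of which has $i^{2s-1}$ elements. Let $\varphi_i$ be the normalized characteristic function of the $i$-th block. Since $\|f\|_*=\|f\|_1$ for $f\geq0$, \eqref{lower} holds with $c=1$.

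In $\FM_2$, let $\chi_i$ be the normalized characteristic function of the sphere of radius $i$. This sphere has at most $\frac43 3^i$ elements. Let $0\leq p\leq i\leq j$ and $k=j-i+2p$. Consider reduced words $u_1,u_2,u_3$ of lengths $p$, $i-p$ and $j-i+p$ which, when non-trivial, begin with three prescribed distinct letters. There are at least $3^{(i+j+k)/2-3}$ choices. They give distinct triples $(u_1^{-1}u_2,u_2^{-1}u_3,u_3^{-1}u_1)$ with lengths $(i,j,k)$ and product $1$. Hence $\Lambda_{\FM_2}(\chi_i,\chi_j,\chi_k)\geq c$ for an absolute constant $c>0$. For $g_N=\chi_0+\dots+\chi_N$ we get
$$\Lambda_{\FM_2}(\chi_i,g_N,g_N)\geq c\,(i+1)(N-2i+1),\qquad\|g_N\|_2^2=N+1.$$
Letting $N\to\infty$ gives \eqref{lower} with $\varphi_i=\chi_i$.

In $\FM_2\times\mz$, take $\varphi_i=\chi_i\otimes i^{-1/2}1_{[1,i]}$, and test against $g_N\otimes1_{[-N,N]}$. Since $\Lambda_\mz(1_{[1,i]},1_{[-N,N]},1_{[-N,N]})\geq i(2N+1-i)$, the same limit gives \eqref{lower}.
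\end{proof}

\subsection{A weighted inequality}
In \eqref{trilinear}, a bound $r^{3/2}$ is charged to one side of the triangle. We now share it among the three sides, each of which pays only for its own length.

\begin{lemma}\label{weighted}
Let $H$ be a group with a length function $L$. Let $R\geq1$, and assume that $\rho_{H,L}(t)\leq At^{3/2}$ for $1\leq t\leq R$. Put $w=\min(1+L,R)$. If $f,g,h\in\mr^+H$ and $f$ is supported in $\{1+L\leq R\}$, then
$$\Lambda_H(f,g,h)\leq51A\,\|w^{1/2}f\|_2\,\|w^{1/2}g\|_2\,\|w^{1/2}h\|_2.$$
\end{lemma}
\begin{proof}
For $i\geq0$, let $f_i,g_i,h_i$ be the restrictions of $f,g,h$ to $\{2^i\leq w<2^{i+1}\}$. Let $\alpha_i,\beta_i,\gamma_i$ be the $\ell^2$-norms of $w^{1/2}f_i$, $w^{1/2}g_i$, $w^{1/2}h_i$. Suppose that $\Lambda_H(f_i,g_j,h_k)\neq0$. The function $w$ is symmetric and subadditive, so the two largest of the indices $i,j,k$ differ by at most $1$.

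Let $n=\min(i,j,k)$. We claim that one of $f_i,g_j,h_k$ is supported in the ball of radius $\min(2^{n+1},R)$. If $n=i$, this is true of $f_i$, because $w=1+L$ on the support of $f$. If $n<i$, then $2^{n+1}\leq2^i\leq R$. So on the support of a function with index $n$ we have $w<R$, and again $w=1+L$. This proves the claim.

By \eqref{trilinear} and the inequality $\|f_i\|_2\leq2^{-i/2}\alpha_i$, with its analogues for $g$ and $h$,
$$\Lambda_H(f_i,g_j,h_k)\leq2^{3/2}A\;2^{(3n-i-j-k)/2}\,\alpha_i\beta_j\gamma_k.$$
The triples with $n=i$ therefore contribute at most $2^{3/2}A$ times
$$\sum_{|j-k|\leq1}\beta_j\gamma_k\sum_{i\leq\min(j,k)}2^{i-\min(j,k)}\alpha_i\ \leq\ 6\,\|\alpha\|_2\|\beta\|_2\|\gamma\|_2.$$
The same bound holds for the triples with $n=j$ and for those with $n=k$. We conclude since $18\cdot2^{3/2}<51$.
\end{proof}

\subsection{Summable centres}
Let $G$ be a finitely generated group with subgroups $H_1,\dots,H_m$, and let $V=\bigsqcup_iG/H_i$. For $v\in V$, let $X_v\subseteq G$ be the corresponding coset. A {\em family of projections} is a family of maps $p_v\colon G\to X_v$ such that $p_{gv}(ga)=gp_v(a)$ for all $g,a\in G$ and $v\in V$. Such a family is determined by the points $p_v(1)\in X_v$, which may be chosen freely. We put
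$$d_v(a,b)=d(p_v(a),p_v(b)).$$

\begin{definition}\label{centres}
The group $G$ {\em has summable centres} relative to $H_1,\dots,H_m$ if there are a family of projections, a constant $K\geq1$, and subsets $I_r(a,b)\subseteq V$ for $r\geq1$ and $a,b\in G$, with $I_r(ga,gb)=gI_r(a,b)$, such that:
\begin{itemize}
\item[(S1)] for all $a,b,c\in G$ with $d(a,b)\leq r$, there is $v\in I_r(a,b)\cap I_r(b,c)\cap I_r(a,c)$ with $1+d_v(a,b)\leq Kr$;
\item[(S2)] for all $a,b\in G$ and $r\geq1$,
$$\sum_{v\in I_r(a,b)}\min(1+d_v(a,b),r)\leq Kr.$$
\end{itemize}
\end{definition}

One should think of $I_r(a,b)$ as the set of cosets which lie on the way from $a$ to $b$, within distance about $r$ of $a$. Condition (S2) says that a coset which is followed for a long time leaves less room for the others.

\begin{proposition}\label{key}
If $G$ has summable centres relative to $H_1,\dots,H_m$, with constant $K$, then for all $r\geq1$
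$$\rho_G(r)\leq51K^3\,r^{3/2}\sum_{i=1}^m\ \sup_{1\leq t\leq Kr}\frac{\rho_{H_i,L}(t)}{t^{3/2}}.$$
\end{proposition}
\begin{proof}
Let $f,g,h\in\mr^+G$ with $f$ supported in $B(r)$. Put $R=Kr$ and $w=\min(1+L,R)$. The number $\Lambda_G(f,g,h)$ is the sum of
\begin{equation}\label{term}
f(a^{-1}b)\,g(b^{-1}c)\,h(c^{-1}a)
\end{equation}
over the $G$-orbits of triples $(a,b,c)\in G^3$. Every orbit with a non-zero term contains a triple for which (S1) is satisfied by one of the cosets $v=H_i$. Hence $\Lambda_G(f,g,h)\leq\sum_i\Lambda_i$, where $\Lambda_i$ is the sum of \eqref{term} over the $H_i$-orbits of triples such that
$$H_i\in I_r(a,b)\cap I_r(b,c)\cap I_r(a,c)\quad\text{and}\quad1+d_{H_i}(a,b)\leq R.$$

Fix $i$, write $H=H_i$, and let $A$ be the $i$-th supremum in the statement. Let $D=p_H^{-1}(1)$. By equivariance, every element of $G$ is uniquely of the form $x\alpha$ with $x\in H$ and $\alpha\in D$, and $p_H(x\alpha)=x$. So every $H$-orbit of triples contains exactly one triple $(\alpha,x\beta,xy\gamma)$ with $\alpha,\beta,\gamma\in D$ and $x,y\in H$. Define functions on $H$ by
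\begin{align*}
f_{\alpha\beta}(x)&=f(\alpha^{-1}x\beta)&&\text{if }H\in I_r(\alpha,x\beta)\text{ and }1+L(x)\leq R,\\
g_{\beta\gamma}(y)&=g(\beta^{-1}y\gamma)&&\text{if }H\in I_r(\beta,y\gamma),\\
h_{\gamma\alpha}(z)&=h(\gamma^{-1}z\alpha)&&\text{if }H\in I_r(z\alpha,\gamma),
\end{align*}
and by $0$ otherwise. Taking $z=(xy)^{-1}$ and using the equivariance of $I_r$, we obtain
$$\Lambda_i=\sum_{\alpha,\beta,\gamma\in D}\Lambda_H(f_{\alpha\beta},g_{\beta\gamma},h_{\gamma\alpha}).$$
Let $\Phi_{\alpha\beta}$, $\Psi_{\beta\gamma}$, $\Theta_{\gamma\alpha}$ be the $\ell^2$-norms of $w^{1/2}f_{\alpha\beta}$, $w^{1/2}g_{\beta\gamma}$, $w^{1/2}h_{\gamma\alpha}$. Lemma \ref{weighted} and the Cauchy--Schwarz inequality give
$$\Lambda_i\leq51A\sum_{\alpha,\beta,\gamma}\Phi_{\alpha\beta}\Psi_{\beta\gamma}\Theta_{\gamma\alpha}\leq51A\,\|\Phi\|_2\|\Psi\|_2\|\Theta\|_2,$$
where the last three norms are those of $\ell^2(D\times D)$.

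It remains to bound these norms. For fixed $\beta$, the map $(y,\gamma)\mapsto u=\beta^{-1}y\gamma$ is a bijection from $H\times D$ to $G$. With $v=\beta^{-1}H$, the condition $H\in I_r(\beta,y\gamma)$ reads $v\in I_r(1,u)$, and $L(y)=d_H(\beta,y\gamma)=d_v(1,u)$. Moreover $\beta\mapsto\beta^{-1}H$ is a bijection from $D$ to $G/H$. Therefore, by (S2),
$$\|\Psi\|_2^2=\sum_{u\in G}g(u)^2\sum_{v\in I_r(1,u)\cap G/H}\min(1+d_v(1,u),Kr)\leq K^2r\,\|g\|_2^2.$$
The same computation gives $\|\Phi\|_2^2\leq K^2r\|f\|_2^2$. With $I_r(u,1)$ in place of $I_r(1,u)$, it gives $\|\Theta\|_2^2\leq K^2r\|h\|_2^2$. Hence $\Lambda_i\leq51AK^3r^{3/2}\|f\|_2\|g\|_2\|h\|_2$.
\end{proof}

\section{Ensuring summability}\label{geometry}
We check Definition \ref{centres} in the two settings of Proposition \ref{combination}.

\subsection{Relatively hyperbolic groups}
Relative hyperbolicity is meant in the strong sense, and a hyperbolic group is regarded as hyperbolic relative to the trivial subgroup. Let $G$ be finitely generated and hyperbolic relative to $H_1,\dots,H_m$. The $H_i$ are finitely generated and undistorted \cite{Osin}. If they are proper subgroups, then $G$ is virtually cyclic or contains $\FM_2$ \cite{Bowditch,Tukia}.

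Let $N_\sigma(X)$ denote the closed $\sigma$-neighbourhood of $X$. There are a Cayley graph of $G$ and integers $\sigma,\kappa\geq1$ with the following properties.
\begin{itemize}
\item[(R1)] For every geodesic triangle there is $v\in V$ such that $N_\sigma(X_v)$ meets the three sides. This is part of property $(*)$ in \cite[Section 2.2]{DS}.
\item[(R2)] If a geodesic starting at $a$ meets $N_\sigma(X_v)$, then its first point in $N_\sigma(X_v)$ is within $\kappa$ of every point of $X_v$ nearest to $a$ \cite[Lemma 2.5 and Theorem 2.14]{Sisto}.
\item[(R3)] A geodesic with endpoints in $N_\sigma(X_v)$ lies in $N_\kappa(X_v)$ \cite[Lemma 4.3]{DStree}.
\end{itemize}
Here one first chooses $\sigma$ large enough, and then $\kappa$ in terms of $\sigma$.

\begin{lemma}\label{relhyp}
A finitely generated relatively hyperbolic group has summable centres relative to its peripheral subgroups.
\end{lemma}
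\begin{proof}
Choose equivariantly a point $p_v(a)$ of $X_v$ nearest to $a$, and a geodesic $[a,b]$ for each ordered pair $(a,b)$. Put
$$I_r(a,b)=\{v\in V\ :\ N_\sigma(X_v)\cap[a,b]\neq\emptyset\ \text{ and }\ d(a,X_v)\leq r+\sigma\}.$$
For $v\in I_r(a,b)$, let $J_v$ be the set of vertices of $[a,b]$ from the first one in $N_\sigma(X_v)$ to the last one. Applying (R2) to $[a,b]$ and to its reverse, we get
\begin{equation}\label{segment}
1+d_v(a,b)\leq|J_v|+2\kappa\leq(1+2\kappa)|J_v|.
\end{equation}

Suppose that $d(a,b)\leq r$, and apply (R1) to the triangle with sides $[a,b]$, $[b,c]$ and $[a,c]$. The resulting coset $X_v$ is within $r+\sigma$ of both $a$ and $b$, so $v$ belongs to the three sets in (S1). Since $|J_v|\leq r+1$, \eqref{segment} gives (S1).

Now let $a,b$ be arbitrary. For $v\in I_r(a,b)$, let $J'_v$ consist of the first $\min(|J_v|,\lceil r\rceil)$ vertices of $J_v$. By (R2) these are within $2r+\sigma+\kappa$ of $a$, and by (R3) they lie in $N_\kappa(X_v)$. A given vertex lies in $N_\kappa(X_v)$ for at most $m|B(\kappa)|$ elements $v\in V$. So by \eqref{segment},
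\begin{align*}
\sum_{v\in I_r(a,b)}\min(1+d_v(a,b),r)&\leq(1+2\kappa)\sum_{v\in I_r(a,b)}|J'_v|\\
&\leq(1+2\kappa)\,m\,|B(\kappa)|\,(2r+\sigma+\kappa+1),
\end{align*}
which proves (S2).
\end{proof}

\subsection{Graphs of groups}
Let the finitely generated group $G$ be the fundamental group of a finite graph of groups, with Bass--Serre tree $T$. Choose one vertex of $T$ in each orbit, with stabilizers $H_1,\dots,H_m$. This identifies the vertex set of $T$ with $V=\bigsqcup_iG/H_i$. Let $o$ be the vertex $H_1$, so that $a\in X_{ao}$ for every $a\in G$.

\begin{definition}\label{linacyl}
The graph of groups is {\em linearly acylindrical} if there are an integer $k\geq1$ and a constant $C\geq1$ such that, for all vertices $u,v$ at distance $k$ in $T$ and all $x,x'\in X_v$,
$$d(x,x')\leq C\big(1+d(x,X_u)+d(x',X_u)\big).$$
\end{definition}

\begin{example}
The vertex-groups of $\mz^2*_\mz\mz^2=\FM_2\times\mz$ are undistorted and their decay functions are linear, but the decay function of the amalgam is at least quadratic by Lemma \ref{models}. So Proposition \ref{combination} becomes false if linear acylindricity is replaced by the absence of distortion.
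\end{example}

The next lemma holds for every finite graph of groups with $G$ finitely generated.

\begin{lemma}\label{chain}
There is $C_0\geq1$ with the following property. For every geodesic $v_0,\dots,v_j$ in $T$ and all $x\in X_{v_0}$, $y\in X_{v_j}$, there are points $x_i\in X_{v_i}$ such that
$$j+1+d(x,x_0)+\sum_{i=1}^jd(x_{i-1},x_i)+d(x_j,y)\leq C_0(1+d(x,y)).$$
\end{lemma}
\begin{proof}
Let $Y$ be a finite subtree of $T$ containing the vertices $H_1,\dots,H_m$ and the vertices $ao$ with $a\in B(1)$. Let $x=a_0,\dots,a_n=y$ be a geodesic in the Cayley graph. Both $a_tY$ and $a_{t+1}Y$ contain $a_{t+1}o$, so each $Y_t=a_0Y\cup\dots\cup a_tY$ is a subtree. Since $v_0\in a_0Y$ and $v_j\in a_nY$, the tree $Y_n$ contains all the $v_i$. In particular $j+1\leq(n+1)|Y|$.

Let $t(i)$ be the least $t$ with $v_i\in Y_t$. It is non-decreasing in $i$, because each $Y_t$ is a subtree containing $v_0$. As $v_i\in a_{t(i)}Y$, there is a point $x_i\in X_{v_i}$ within $E=\max_{v\in Y}d(1,X_v)$ of $a_{t(i)}$. The distances in the statement then add up to at most $n+2E(j+1)$.
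\end{proof}

\begin{lemma}\label{tree}
If the graph of groups is linearly acylindrical, then $G$ has summable centres relative to its vertex-groups.
\end{lemma}
\begin{proof}
Let $k$ and $C$ be as in Definition \ref{linacyl}. If $v$ is at distance less than $k$ from $ao$, let $p_v(a)$ be a point of $X_v$ nearest to $a$. Otherwise, let $u$ be the vertex of $[ao,v]$ at distance $k$ from $v$, and let $p_v(a)$ be a point of $X_v$ nearest to $X_u$. Such points exist because $d$ takes integer values, and we choose them equivariantly.

Let $a,b\in G$, and let $ao=v_0,\dots,v_N=bo$ be the geodesic in $T$. Take {\em any} points $x_i\in X_{v_i}$ for $0\leq i\leq N$. Put $x_i=a$ for $i<0$ and $x_i=b$ for $i>N$, and let $\ell_i=d(x_{i-1},x_i)$. We claim that for $0\leq n\leq N$,
$$d(x_n,p_{v_n}(a))\leq C\big(1+2d(x_{n-k},x_n)\big).$$
If $n\geq k$, both $x_n$ and $p_{v_n}(a)$ are within $d(x_{n-k},x_n)$ of $X_{v_{n-k}}$, and we apply Definition \ref{linacyl}. If $n<k$, both are within $d(x_{n-k},x_n)$ of $a=x_{n-k}$, and we apply the triangle inequality. The symmetric estimate holds for $b$, so
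\begin{equation}\label{local}
1+d_{v_n}(a,b)\leq4C\Big(1+\sum_{i=n-k+1}^{n+k}\ell_i\Big).
\end{equation}
Let $I_r(a,b)$ be the set of vertices $v$ of $[ao,bo]$ such that $d(a,X_v)\leq2C_0r$.

Suppose that $d(a,b)\leq r$, and let $c\in G$. By Lemma \ref{chain}, we may choose the $x_i$ so that $\sum_i\ell_i\leq2C_0r$. The median of $ao,bo,co$ in $T$ is some $v_n$, and $x_n$ is within $2C_0r$ of both $a$ and $b$. So $v_n$ belongs to the three sets in (S1), and \eqref{local} gives the required bound.

Now let $a,b$ be arbitrary, and let $j$ be the largest index with $v_j\in I_r(a,b)$. Apply Lemma \ref{chain} to $a$ and to a point of $X_{v_j}$ nearest to $a$. This gives points $x_0,\dots,x_j$ with
$$j+1+\ell_0+\dots+\ell_j\leq3C_0^2r.$$
Choose $x_{j+1},\dots,x_N$ arbitrarily. When we sum \eqref{local} over $0\leq n\leq j-k$, only the $\ell_i$ with $i\leq j$ appear, each at most $2k$ times. These values of $n$ therefore contribute at most $24kCC_0^2r$ to the sum in (S2). There are at most $k$ other terms, and each of them is at most $r$.
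\end{proof}

\begin{proof}[Proof of Proposition \ref{combination}]
By Lemma \ref{relhyp} or Lemma \ref{tree}, Proposition \ref{key} applies. Since $s\geq\frac32$, each supremum in it is $\lesssim r^{s-3/2}$.
\end{proof}

\begin{corollary}\label{degree}
Let $G$ be finitely generated, not virtually cyclic, and hyperbolic relative to proper subgroups $H_1,\dots,H_m$. Then
$$\rd(G)=\max\{\tfrac32,\rd(H_1),\dots,\rd(H_m)\}.$$
If $\rho_{H_i}(r)\asymp r^{s_i}$ for all $i$, then $\rho_G(r)\asymp r^s$ with $s=\max\{\frac32,s_1,\dots,s_m\}$.
\end{corollary}
\begin{proof}
By Lemma \ref{basic}(5), $\rd(G)$ is the infimum of the $s$ such that $\rho_G(r)\lesssim r^s$. The upper bounds follow from Proposition \ref{combination}, the $H_i$ being undistorted. The lower bounds follow from Lemmas \ref{basic}(1) and \ref{models}, since $G$ contains the $H_i$ and $\FM_2$.
\end{proof}

\section{Three dimensional manifolds}\label{manifolds}
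It remains to show that the following manifolds have standard fundamental groups, in the sense of the Introduction.

\begin{definition}\label{reduced}
A $3$-manifold is {\em reduced} if it is compact, connected, orientable and irreducible, its fundamental group is non-trivial, and its boundary is incompressible. The boundary may be empty, and it may have components of genus greater than one.
\end{definition}

A reduced manifold contains a minimal finite family of disjoint incompressible tori which cuts it into Seifert and atoroidal manifolds, its {\em JSJ-pieces} (see \cite[Theorem 1.9]{Hatcher}). Here {\em atoroidal} means that every incompressible torus is parallel to the boundary. The pieces are again reduced, and they are $\pi_1$-injective.

\begin{lemma}\label{stability}
A finitely generated group $G$ is standard in each of the following cases:
\begin{enumerate}
\item $G$ has a standard subgroup of finite index;
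\item $G$ is hyperbolic relative to standard subgroups;
\item $G$ is the group of a manifold finitely covered by a torus bundle over $\ms^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemma \ref{basic}(2).

In (2), if a peripheral subgroup satisfies (A), so does $G$. If none satisfies (A) and one satisfies (B), then $G$ satisfies (B), by Proposition \ref{combination} with $s=2$. If all satisfy (C), the same proposition gives $\rho_G(r)\lesssim r^{3/2}$. Moreover $G$ equals a peripheral subgroup, or is virtually cyclic, or contains $\FM_2$. So $G$ satisfies (C).

In (3), $G$ is virtually $\mz^3$, $\Heis$ or a Sol group, and we apply Lemma \ref{basic}(3).
\end{proof}

\subsection{Seifert manifolds}
The facts on Seifert fibrations used below can be found in \cite{ScottGeom}.

\begin{lemma}\label{seifert}
The group $G$ of a reduced Seifert manifold is standard. If the base orbifold is hyperbolic, then $G$ contains $\FM_2\times\mz$ and $\rho_G(r)\lesssim r^2$.
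\end{lemma}
\begin{proof}
If the base is not hyperbolic, then $G$ is virtually $\Heis$ or virtually $\mz^n$ with $n\leq3$, and Lemma \ref{basic}(3) applies. If the base is hyperbolic, then after passing to a finite index subgroup we have a central extension
$$1\to\mz\to G\to Q\to1,$$
where $Q$ is the group of a compact orientable surface of negative Euler characteristic. The preimage of a free subgroup of rank two of $Q$ is isomorphic to $\FM_2\times\mz$. The central subgroup $\mz$ is undistorted: the extension is a product if the surface has boundary, and it is given by a bounded cocycle otherwise \cite{Gersten}. Since $Q$ is hyperbolic, $\rho_Q(r)\lesssim r^{3/2}$, for instance by Proposition \ref{combination}. Lemma \ref{basic}(4) now gives $\rho_G(r)\lesssim r^{1/2}r^{3/2}$.
\end{proof}

\subsection{Atoroidal $3$-manifolds}\label{atoroidal}
Let $N$ be reduced, atoroidal and not Seifert. If $N$ is closed, it is hyperbolic by Perelman's theorem (see \cite[Section 1.7]{AFW}). If not, Thurston's hyperbolization theorem for Haken manifolds gives its interior a geometrically finite hyperbolic structure whose cusps correspond exactly to the tori of $\partial N$ (see \cite{Kapovich}). In both cases $\pi_1(N)$ is hyperbolic relative to the subgroups $\mz^2$ of its boundary tori \cite{Bowditch}, and is hyperbolic if there are no such tori. Proposition \ref{combination} gives $\rho_{\pi_1(N)}(r)\lesssim r^{3/2}$.

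\subsection{Graph manifolds}
By a {\em graph manifold} we mean a reduced manifold whose JSJ-pieces are all Seifert, and which is neither Seifert nor finitely covered by a torus bundle over $\ms^1$. In its universal cover, the components of the preimages of the pieces are called {\em chambers}, and those of the JSJ-tori are called {\em walls}. They correspond to the vertices and to the edges of the Bass--Serre tree. We use two results of Kapovich and Leeb.
\begin{itemize}
\item[(K1)] A graph manifold has a finite cover in which every piece is a product $\Sigma\times\ms^1$, with $\Sigma$ a compact orientable surface of negative Euler characteristic, and in which the fibres on the two sides of each JSJ-torus have different slopes \cite[Lemma 2.1]{KL}.
\item[(K2)] For any Riemannian metric on a graph manifold, the chambers are quasi-isometrically embedded in the universal cover. Indeed, by \cite[Theorem 1.1]{KL}, a bi-Lipschitz homeomorphism carries them to the convex chambers of the universal cover of a non-positively curved manifold. See also \cite[Proposition 1.4]{CG}.
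\end{itemize}

\begin{lemma}\label{graphacyl}
If $M$ is a cover as in {\rm(K1)}, then its JSJ graph of groups is linearly acylindrical, with $k=3$.
\end{lemma}
\begin{proof}
Give each surface $\Sigma$ a hyperbolic metric with geodesic boundary, and each piece the product metric. After an isotopy, the gluing maps between the flat boundary tori are affine. Fix also a Riemannian metric on $M$, and let $\delta$ be the induced distance on the universal cover. By (K2), the restriction of $\delta$ to a chamber is quasi-isometric to the product metric, through the identity map. The constants are uniform, since there are finitely many orbits of chambers. Below, the constants implicit in $O(\cdot)$ depend only on these data.

Let $Z_0,Z_1,Z_2,Z_3$ be the chambers along a geodesic of length three in the tree, and let $W_i=Z_{i-1}\cap Z_i$. We claim that there is a point $q\in W_2$ such that
\begin{equation}\label{wall}
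\delta(z,q)=O\big(1+\delta(z,W_1)+\delta(z,W_3)\big)\qquad\text{for all }z\in W_2.
\end{equation}
Write $Z_1=\widetilde\Sigma\times\mr$ with $\widetilde\Sigma\subseteq\mh^2$ convex. Then $W_1=\lambda_1\times\mr$ and $W_2=\lambda_2\times\mr$, where $\lambda_1,\lambda_2$ are distinct boundary geodesics of $\widetilde\Sigma$. By compactness of the surfaces, their distance is at least a uniform $\varepsilon>0$. Let $\xi_0\in\lambda_2$ be the foot of their common perpendicular. For $\xi\in\lambda_2$, hyperbolic trigonometry gives
$$\sinh\dist(\xi,\lambda_1)=\sinh\dist(\lambda_1,\lambda_2)\,\cosh\dist(\xi,\xi_0),$$
and hence $\dist(\xi,\xi_0)\leq\dist(\xi,\lambda_1)-\log\sinh\varepsilon$. So, in the plane $W_2$, every point $z$ is at distance $O(1+\delta(z,W_1))$ from the line $F_1=\{\xi_0\}\times\mr$, which is a fibre of $Z_1$. In the same way, $z$ is at distance $O(1+\delta(z,W_3))$ from a line $F_2\subseteq W_2$ which is a fibre of $Z_2$ and does not depend on $z$.

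The two flat metrics on $W_2$ differ by an affine map, whose linear part belongs to a finite list. By (K1) the lines $F_1$ and $F_2$ are not parallel. They therefore meet at a point $q$, at one of finitely many non-zero angles, and \eqref{wall} follows.

Now let $x\in Z_0$ and $y\in Z_3$. A shortest path from $x$ to $y$ meets the three walls. It thus contains a point $z\in W_2$ which is within $\delta(x,y)$ of each of $x$, $W_1$ and $W_3$. Applying \eqref{wall} and minimizing over $y$, we get $\delta(x,q)=O(1+\delta(x,Z_3))$. Hence
$$\delta(x,x')=O\big(1+\delta(x,Z_3)+\delta(x',Z_3)\big)\qquad\text{for all }x,x'\in Z_0.$$
An orbit map from $\pi_1(M)$ to the universal cover is a quasi-isometry, and it sends each coset $X_v$ within uniformly bounded Hausdorff distance of the chamber $v$. So the last estimate gives the inequality of Definition \ref{linacyl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
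By Lemma \ref{basic}(1) and (2), we may replace $M$ by the cover given by (K1). Its graph of groups is linearly acylindrical by Lemma \ref{graphacyl}. The vertex-groups $H_i$ are undistorted by (K2), so Lemma \ref{seifert} gives $\rho_{H_i,L}(r)\lesssim r^2$. Proposition \ref{combination} gives the upper bound. The lower bound is Lemma \ref{models}, since the $H_i$ contain $\FM_2\times\mz$.
\end{proof}

In particular, this proof establishes the following.

\begin{corollary}\label{graphstandard}
The group of a graph manifold satisfies {\rm(B)}, and so is standard.
\end{corollary}

\subsection{Mixed $3$-manifolds}
Let $M$ be a reduced manifold with at least one JSJ-piece which is not Seifert. Cut $M$ along those JSJ-tori which have such a piece on at least one side. We obtain the non-Seifert pieces $N_1,\dots,N_p$, and some unions of Seifert pieces, which we call {\em blocks}. We also count as a block a neighbourhood $\mt^2\times[0,1]$ of each JSJ-torus and of each torus of $\partial M$ which touches no Seifert piece. Every block is reduced and has non-empty boundary, so it is a Seifert manifold or a graph manifold.

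\begin{proposition}\label{mixed}
The group $\pi_1(M)$ is hyperbolic relative to the groups of the blocks, and it is standard.
\end{proposition}
\begin{proof}
The first assertion is well known. We use the following form of Dahmani's combination theorem \cite[Theorem 0.1]{Dahmani}, see also \cite{BW}. Consider a finite bipartite graph of finitely generated groups, with black and white vertices, in which each black vertex-group is hyperbolic relative to the family of its incident edge-groups. Then the fundamental group is hyperbolic relative to the white vertex-groups.

By Subsection \ref{atoroidal}, this applies with the $N_i$ as black vertices and the blocks as white vertices. If there is no block, $\pi_1(M)$ is hyperbolic. The groups of the blocks are standard by Lemma \ref{seifert} and Corollary \ref{graphstandard}, and so is the trivial group. We conclude by Lemma \ref{stability}(2).
\end{proof}

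This completes the proof of Theorem \ref{main}. We end with its translation for closed manifolds.

\begin{proof}[Proof of Corollary \ref{closed}]
The manifold $M$ is aspherical. A Sol subgroup of $G$ would correspond to a cover with non-zero third homology, hence to a finite cover, and $M$ would have Sol-geometry (see \cite[Section 1.11]{AFW}). So $G$ contains no Sol group. If $M$ has Nil-geometry or has a Seifert piece with hyperbolic base, then $G$ contains $\Heis$ or $\FM_2\times\mz$, and Theorem \ref{main} gives $s=2$.

Assume that neither holds. Then every Seifert piece with non-empty boundary is an interval bundle over the torus or the Klein bottle. If all the pieces are Seifert, $M$ is finitely covered by a torus bundle, so $G$ is virtually $\mz^3$. Otherwise every block is itself such an interval bundle, with virtually $\mz^2$ fundamental group, and Propositions \ref{mixed} and \ref{combination} apply. In both cases $\rho_G(r)\lesssim r^{3/2}$. As $M$ is closed and aspherical, $G$ is not virtually $\mz^n$ with $n\leq2$. So Theorem \ref{main} gives $s=\frac32$.
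\end{proof}

\begin{thebibliography}{99}
\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, {\em 3-manifold groups}, European Mathematical Society, 2015.
\bibitem{BC} E. B\'edos, R. Conti, On twisted Fourier analysis and convergence of Fourier series on discrete groups, {\em J. Fourier Anal. Appl.} 15 (2009).
\bibitem{BHS} J. Behrstock, M. Hagen, A. Sisto, Hierarchically hyperbolic spaces II: combination theorems and the distance formula, {\em Pacific J. Math.} 299 (2019).
\bibitem{BW} H. Bigdely, D. Wise, Quasiconvexity and relatively hyperbolic groups that split, {\em Michigan Math. J.} 62 (2013).
\bibitem{Bowditch} B. Bowditch, Relatively hyperbolic groups, {\em Internat. J. Algebra Comput.} 22 (2012).
\bibitem{CG} I. Chatterji, F. Gautero, Distortion in graphs of groups and Rapid Decay classification of $3$-manifold groups, arXiv:2401.14803.
\bibitem{CR} I. Chatterji, K. Ruane, Some geometric groups with rapid decay, {\em Geom. Funct. Anal.} 15 (2005).
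\bibitem{Cohen} J. M. Cohen, Operator norms on free groups, {\em Boll. Un. Mat. Ital. B} (6) 1 (1982).
\bibitem{Dahmani} F. Dahmani, Combination of convergence groups, {\em Geom. Topol.} 7 (2003).
\bibitem{DS} C. Dru\c{t}u, M. Sapir, Relatively hyperbolic groups with rapid decay property, {\em Int. Math. Res. Not.} (2005), arXiv:math/0405500.
\bibitem{DStree} C. Dru\c{t}u, M. Sapir, Tree-graded spaces and asymptotic cones of groups, {\em Topology} 44 (2005).
\bibitem{Gersten} S. Gersten, Bounded cocycles and combings of groups, {\em Internat. J. Algebra Comput.} 2 (1992).
\bibitem{Haagerup} U. Haagerup, An example of a non nuclear $C^*$-algebra which has the metric approximation property, {\em Invent. Math.} 50 (1979).
\bibitem{Hatcher} A. Hatcher, {\em Notes on basic 3-manifold topology}.
\bibitem{Jolissaint} P. Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, {\em Trans. Amer. Math. Soc.} 317 (1990).
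\bibitem{Kapovich} M. Kapovich, {\em Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.
\bibitem{KL} M. Kapovich, B. Leeb, 3-manifold groups and nonpositive curvature, {\em Geom. Funct. Anal.} 8 (1998).
\bibitem{KPT} S. Kunnawalkam Elayavalli, G. Patchell, L. Teryoshin, Some remarks on decay in countable groups and amalgamated free products, arXiv:2509.08754.
\bibitem{Lafforgue} V. Lafforgue, A proof of property (RD) for cocompact lattices of $SL(3,\mr)$ and $SL(3,\mc)$, {\em J. Lie Theory} 10 (2000).
\bibitem{Nica1} B. Nica, On the degree of rapid decay, {\em Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{Nica2} B. Nica, On operator norms for hyperbolic groups, {\em J. Topol. Anal.} 9 (2017).
\bibitem{Osin} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, {\em Mem. Amer. Math. Soc.} 179 (2006).
\bibitem{RRS} J. Ramagge, G. Robertson, T. Steger, A Haagerup inequality for $\widetilde A_1\times\widetilde A_1$ and $\widetilde A_2$ buildings, {\em Geom. Funct. Anal.} 8 (1998).
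\bibitem{Santos} P. O. Santos, A centroid framework for operator-valued Haagerup inequalities, arXiv:2608.26643.
\bibitem{Sapir} M. Sapir, The rapid decay property and centroids in groups, {\em J. Topol. Anal.} 7 (2015).
\bibitem{ScottCore} P. Scott, Compact submanifolds of 3-manifolds, {\em J. London Math. Soc.} (2) 7 (1973).
\bibitem{ScottGeom} P. Scott, The geometries of 3-manifolds, {\em Bull. London Math. Soc.} 15 (1983).
\bibitem{Sisto} A. Sisto, Projections and relative hyperbolicity, {\em Enseign. Math.} 59 (2013), arXiv:1010.4552.
\bibitem{Tukia} P. Tukia, Convergence groups and Gromov's metric hyperbolic spaces, {\em New Zealand J. Math.} 23 (1994).
\end{thebibliography}

\end{document}
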